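# Zhukovsky's theorem for arbitrary cavities: explicit rates, enhanced dissipation, and the major-axis rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** A free rigid body with a smooth cavity filled by a viscous liquid is known to approach a permanent rotation at an unspecified exponential rate. We prove this for every bounded open cavity and every weak solution, at rate at least $c\min(\nu,m^2/\nu)$. Here $\nu$ is the viscosity and $m$ is the modulus of the angular momentum. This order is optimal for large $\nu/m$. For Lipschitz cavities and fast rotation we improve the rate to $c\,\nu^{3/4}m^{1/4}$. We also show that, outside countably many hypersurfaces of data, every global strong solution ends in rotation about an axis of largest inertia.

## 1. Setting and results

### The problem

Let $\Omega\subset\mathbb R^3$ be a nonempty bounded open set. Let $\mathbb I$ be the total inertia tensor, so that $\xi\cdot\mathbb I\xi>\int_\Omega|\xi\times x|^2$ for $\xi\ne0$. Put $J=\mathbb I^{-1}$ and $\ell(v)=\int_\Omega x\times v$. The equations of motion are
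$$
\begin{gathered}
\partial_tv+v\cdot\nabla v+\dot\omega\times x+2\omega\times v=\nu\Delta v-\nabla p,\qquad \operatorname{div}v=0,\qquad v|_{\partial\Omega}=0,\\
\dot M=M\times\omega,\qquad M=\mathbb I\omega+\ell(v).
\end{gathered}
$$

Let $H$ and $V$ be the closures of the solenoidal test fields in $L^2$ and $H^1_0$. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, and set
$$\langle v,\phi\rangle=(v,\phi)-\ell(v)\cdot J\ell(\phi).$$
This is an equivalent inner product on $H$. Indeed, $b=J\ell(v)$ satisfies $b\cdot\mathbb Ib=(b\times x,v)\le\vartheta(b\cdot\mathbb Ib)^{1/2}\|v\|$ with a fixed $\vartheta<1$. The kinetic energy is $\mathcal E=\frac12\langle v,v\rangle+\frac12M\cdot JM$.

As in [1], a *weak solution* is a pair $u=(v,M)$ with $v\in C_w([0,\infty);H)\cap L^2(0,\infty;V)$ and $M\in C^1$. It satisfies $\dot M=M\times\omega$ with $\omega=J(M-\ell(v))$, together with
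$$
\frac d{dt}\langle v,\phi\rangle+\nu(\nabla v,\nabla\phi)+(v\cdot\nabla v+2\omega\times v,\phi)=-J\dot M\cdot\ell(\phi)\qquad(\phi\in V),\tag{1}
$$
$$
\mathcal E(t)+\nu\int_s^t\|\nabla v\|^2\le\mathcal E(s)\qquad(t\ge s).\tag{2}
$$
Inequality (2) is required for $s=0$ and almost every $s>0$. We call these times *admissible*. Since $V\subset H$ is compact, the usual Galerkin construction gives a weak solution for all data in $H\times\mathbb R^3$.

The number $m=|M|$ is conserved. If $m=0$, then (2) gives $\|v(t)\|\le Ce^{-c\nu t}\|v(0)\|$, so we assume $m>0$.

Let $j_1<\dots<j_r$, $r\le3$, be the distinct eigenvalues of $J$, with eigenspaces $P_1,\dots,P_r$. The *permanent rotations* are the states $(0,M)$ with $0\neq M\in\bigcup P_i$. The space $P_1$ consists of the *major axes*, those of largest moment of inertia. Put
$$d_i(u)=\|v\|+\operatorname{dist}(M,P_i),\qquad d=\min_i d_i .$$

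### Previous results

Zhukovsky asserted that every motion tends to a permanent rotation, whatever the shape of the cavity.

- Disser, Galdi, Mazzone and Zunino [2] proved this for $C^2$ cavities, without a rate, except when $\dim P_1=2$. They also gave energy inequalities on the data that force a major axis in the limit.
- Galdi [1] removed the exception and obtained exponential convergence, again for $C^2$ cavities. He proved exponential stability of major-axis rotations for perturbations small in $H^{2\beta}$, $3/4\le\beta<1$, and instability of the other rotations.
- Mazzone, Prüss and Simonett [3] proved, for $C^3$ cavities, that the unstable rotations are normally hyperbolic and that every weak solution converges exponentially in $L^q$-Sobolev norms. They treated Navier boundary conditions in [4].

To my knowledge these are the strongest results available. They require a smooth boundary, do not quantify the exponent, and do not identify the final axis for generic data. The rate $m^2/\nu$ appears in Chernousko's large-viscosity expansions [5]. For small viscosity, boundary-layer theory predicts the rate $\sqrt{\nu m}$ for individual inertial modes [6].

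### New results

Throughout, $c$ and $C$ are positive constants depending only on $\Omega$ and $\mathbb I$. Let $\Gamma(\nu,m)$ be the supremum of all $\gamma$ such that **every** weak solution with $|M|=m$ satisfies
$$\|\nabla v(t)\|+|\omega(t)-\omega_\infty|=O(e^{-\gamma t})\qquad(t\to\infty)$$
for some eigenvector $\omega_\infty$ of $\mathbb I$. Here $\omega_\infty$ and the implied constant may depend on the solution.

**Theorem 1 (arbitrary cavities).** *Let $\Omega$ be any bounded open set, and put $\kappa=\min(\nu,m^2/\nu)$.*

*(a) Every weak solution converges to a permanent rotation, and $\Gamma(\nu,m)\ge c\kappa$.*

*(b) For every weak solution and every $\eta>0$,*
$$\big|\{t:d(u(t))\ge\eta\}\big|\le\frac C\kappa\log\Big(2+\frac{\|v(0)\|+m}{\eta}\Big).$$

*(c) If $d_1(u(0))\le cm$, then $d_1(u(t))\le Ce^{-c\kappa t}d_1(u(0))$ for all $t\ge0$. Major-axis rotations are stable in the energy norm, and all other permanent rotations are unstable.*

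*(d) If $r\ge2$ and $\nu\ge Cm$, then $\Gamma(\nu,m)\le Cm^2/\nu$. Thus (a) has the optimal order in this range.*

**Theorem 2 (enhanced dissipation).**

*(a) For every bounded open $\Omega$, $\Gamma(\nu,m)/\nu\to\infty$ as $m/\nu\to\infty$.*

*(b) If $\Omega$ is Lipschitz, then for all $\nu,m>0$,*
$$\Gamma(\nu,m)\ge c\min\big(\nu^{3/4}m^{1/4},\,m^2/\nu\big).$$

A *strong solution* is a solution that is continuous with values in $\mathcal V=V\times\mathbb R^3$. An *analytic hypersurface* is the set of regular zeros of a real-analytic function on an open subset of $\mathcal V$. Such a set is nowhere dense.

**Theorem 3 (major-axis rule).** *Let $\Omega$ be any bounded open set.*

*(a) For each $\nu>0$ there is a countable union $\Sigma$ of analytic hypersurfaces with the following property. For $u_0\in\mathcal V\setminus\Sigma$, the strong solution either blows up in finite time or converges to a major-axis rotation.*

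*(b) Fix any $v_0\in V$ with $\|\nabla v_0\|\le c\nu$. For Lebesgue-almost every $\omega_0$ with $|\omega_0|\le c\nu$, the weak solution is unique and converges to a major-axis rotation.*

*(c) If a strong solution converges to a major-axis rotation, so does every weak solution whose data are sufficiently close in $H\times\mathbb R^3$.*

I do not know whether the exponent $3/4$ is optimal, nor whether the blow-up alternative in Theorem 3(a) can be removed.

## 2. A strict Lyapunov function

The problem is invariant under $(v,\omega,\nu,t)\mapsto(v/\lambda,\omega/\lambda,\nu/\lambda,\lambda t)$. In this section we therefore take $m=1$.

Differential inequalities derived from (2) are understood in integrated form, starting from admissible times. If $f'\le g$ in this sense, then $f-\int g$ is nonincreasing on the admissible times, so Gronwall's lemma applies.

We add a small cross term to the energy and combine it with a Łojasiewicz inequality, in the spirit of Haraux and Jendoubi [7].

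Put $F=M\times JM$, $h=\frac12M\cdot JM$ and $b=J\ell(v)$. Then
$$\dot M=F-M\times b,\qquad \dot h=b\cdot F.\tag{3}$$
For every $i$ we have $F=M\times(J-j_i)M$ and $2h-j_i=M\cdot(J-j_i)M$. Hence
$$
|F|\le C\operatorname{dist}(M,P_i),\quad |2h-j_i|\le C\operatorname{dist}(M,P_i)^2,\quad 2h-j_1\ge c\operatorname{dist}(M,P_1)^2.\tag{4}
$$
Also $|F|=|(J-2h)M|$. If $j_i$ is an eigenvalue nearest to $2h$, the others are at distance at least $c$ from $2h$. For this $i$,
$$\operatorname{dist}(M,P_i)\le C|F|.\tag{5}$$

Fix $\rho\in C_c^\infty(\Omega)$ with $\int\rho=1$. For $\xi\in\mathbb R^3$ let $\phi_\xi=\frac12\operatorname{curl}(\rho\,\mathbb I\xi)$. Integration by parts gives $\ell(\phi_\xi)=\mathbb I\xi$. Define $q\in\mathbb R^3$ by $q\cdot\xi=\langle v,\phi_\xi\rangle$, so that $|q|\le C\|v\|$.

Insert $\phi_\xi$ in (1) and move all spatial derivatives onto it. Since $|\omega|\le C(1+\|v\|)$,
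$$|\dot q+\dot M|\le C(1+\nu)\|v\|+C\|v\|^2 .$$
Using (3), $|F|\le C$ and $|\dot F|\le C(|F|+\|v\|)$, we obtain
$$
(q\cdot F)'\le-|F|^2+C(1+\nu)\|v\||F|+C\|v\|^2\le-\tfrac12|F|^2+C(1+\nu^2)\|v\|^2 .
$$

Set
$$\mathcal L=\mathcal E+\varepsilon\kappa\,q\cdot F,\qquad Y^2=\|\nabla v\|^2+|F|^2,\qquad\Lambda=\{j_1/2,\dots,j_r/2\}.$$
Note that $\kappa\le1$ and $\kappa(1+\nu^2)\le2\nu$. For small $\varepsilon=\varepsilon(\Omega,\mathbb I)$, inequalities (2), (4), (5) and Poincaré's inequality give
$$
\mathcal L'\le-c\kappa Y^2,\qquad d^2+\operatorname{dist}(\mathcal L,\Lambda)\le CY^2,\qquad c\,d_1^2\le\mathcal L-j_1/2\le C d_1^2.\tag{6}
$$
No smallness of the solution and no regularity of $\partial\Omega$ has been used.

**Convergence.** Along admissible times, $\mathcal L$ decreases to a limit $\mathcal L_\infty$. By (6), $Y\in L^2(0,\infty)$, and therefore $\mathcal L_\infty\in\Lambda$. For almost every large $t$,
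$$c\kappa\int_t^\infty Y^2\le\mathcal L(t)-\mathcal L_\infty=\operatorname{dist}(\mathcal L(t),\Lambda)\le CY(t)^2 .$$
This is a differential inequality for $\int_t^\infty Y^2$. Since $|\dot M|\le CY$, summing over unit time intervals shows that $M$ has a limit $M_\infty$, with
$$\int_t^\infty Y^2=O(e^{-2c\kappa t}),\qquad |M(t)-M_\infty|=O(e^{-c\kappa t}).\tag{7}$$
Moreover $M_\infty\times JM_\infty=0$. Section 3 upgrades (7) to Theorem 1(a).

**Proof of Theorem 1(b).** Modify $\mathcal L$ on a null set so that it is nonincreasing. Let $g(y)=(\eta^2+\operatorname{dist}(y,\Lambda))^{-1}$. By (6), $g(\mathcal L)Y^2\ge c$ almost everywhere on $\{d\ge\eta\}$. Therefore
$$
c\kappa\,|\{d\ge\eta\}|\le\int_0^\infty g(\mathcal L)(-\mathcal L')\,dt\le\int_{j_1/2}^{\mathcal L(0)}g(y)\,dy\le C\log\Big(2+\frac{d_1(u(0))}{\eta}\Big).
$$
Finally, $d_1(u(0))\le\|v(0)\|+1$. ∎

**Proof of Theorem 1(c).** If $d_1(u(0))$ is small, then $\operatorname{dist}(\mathcal L,\Lambda)=\mathcal L-j_1/2$ at all times. The decay estimate follows from (6) and Gronwall's lemma. Since $|\dot M|\le Cd_1$, we also get $|M(t)-M(0)|\le C\kappa^{-1}d_1(u(0))$. This proves stability.

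Now let $M_*\in P_i$, $i\ge2$, and $e\in P_1$ be unit vectors. For small $\theta\ne0$, the data $(0,M_*\cos\theta+e\sin\theta)$ have energy below $j_i/2$. Hence $M_\infty$ lies in an eigenspace other than $P_i$, and so is orthogonal to $M_*$. This proves instability. ∎

**Proof of Theorem 1(d).** Let $E=\frac12\langle v,v\rangle$ and $G=h-j_1/2$. By (3) and (4), $|\dot G|\le C\sqrt{EG}$. Since $E-G=\mathcal E-2G-j_1/2$, for $\nu\ge C$ we have
$$(E-G)'\le-c\nu E+C\sqrt{EG}\le-\frac{c\nu}2E+\frac{C_1}\nu G\le-\frac{C_1}\nu(E-G).$$
Take $v(0)=0$ and $M(0)\notin P_1$ close to $P_1$. Then $M_\infty\in P_1$ by (c), and
$$C|M(t)-M_\infty|^2\ge G(t)\ge G(0)e^{-C_1t/\nu},\qquad G(0)>0 .$$
Hence $\Gamma\le C_1/(2\nu)$. ∎

## 3. Strong solutions and linearization

In this section $m$ is arbitrary. As in Monniaux's treatment of the Navier–Stokes equations [8], we avoid boundary regularity by placing the nonlinearity in a space of negative order.

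Give $\mathcal H=H\times\mathbb R^3$ the inner product $[u,u']=\langle v,v'\rangle+M\cdot JM'$. Let $S\ge0$ be the self-adjoint operator associated with the form $(\nabla v,\nabla v')$ on $\mathcal V$. It has compact resolvent. Let $\mathcal H_s$ be the Hilbert scale with norms $|u|_s=|(1+S)^{s/2}u|_{\mathcal H}$. Then $\mathcal H_1=\mathcal V\subset L^6\times\mathbb R^3$, and interpolation gives $\mathcal H_{1/2}\subset L^3\times\mathbb R^3$.

The system reads $\dot u+\nu Su=\mathcal N(u)$, where
$$[\mathcal N(u),(\phi,\xi)]=-(v\cdot\nabla v+2\omega\times v,\phi)+(M\times\omega)\cdot J(\xi-\ell(\phi)).$$
Write $\mathcal N(u)=B(u,u)$ with $B$ symmetric and bilinear. The definition and Hölder's inequality give
$$[\mathcal N(u),u]=0,\qquad|\mathcal N(u)|_{-1/2}\le C|u|_1^2,\qquad|\mathcal N(u)|_{-1}\le C|u|_0^{1/2}|u|_1^{3/2}.\tag{8}$$

The operator $\nu S$ is sectorial on $X=\mathcal H_{-1/2}$, and $\mathcal V$ is its fractional power space of order $3/4$. The standard theory of semilinear parabolic equations [9, §§3.3–3.4] therefore gives a maximal strong solution $\Phi_t(u_0)$ for each $u_0\in\mathcal V$, with these properties:

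- It is global if it stays bounded in $\mathcal V$.
- On any compact interval of existence, the maps $\Phi_t$ are defined and uniformly Lipschitz near $u_0$.
- The map $(t,u_0)\mapsto\Phi_t(u_0)\in\mathcal V$ is real-analytic for $t>0$, and $D\Phi_t$ solves the linearized equation.

By (8), strong solutions satisfy (2) with equality.

**Weak–strong stability.** Let $u$ be a weak solution and $s$ an admissible time. Let $\tilde u$ be a strong solution on $[s,T]$, and put $w=u-\tilde u$. Polarizing the first identity in (8) gives
$$[\mathcal N(u),\tilde u]+[\mathcal N(\tilde u),u]=[\mathcal N(w),\tilde u].$$
The product rule applies to $[u,\tilde u]$, because $\dot u\in L^1_{\rm loc}(\mathcal H_{-1})$ and $\tilde u\in C([s,T];\mathcal V)\cap C^1((s,T];\mathcal V)$. Combining it with the two energy relations yields
$$\tfrac12|w(t)|_0^2+\nu\int_s^t|S^{1/2}w|_0^2\le\tfrac12|w(s)|_0^2+C\int_s^t|w|_0^{1/2}|w|_1^{3/2}|\tilde u|_1 .$$
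By the inequalities of Young and Gronwall,
$$|w(t)|_0\le K|w(s)|_0\quad\text{on }[s,T],\tag{9}$$
with $K$ independent of $u$.

**Proof of Theorem 1(a).** Let $u_\infty=(0,M_\infty)$. By (7), each interval $(t-1,t)$ contains an admissible $s$ with $|u(s)-u_\infty|_1=O(e^{-c\kappa t})$. The maps $\Phi_\tau$, $0\le\tau\le2$, fix $u_\infty$ and are uniformly Lipschitz near it. For large $t$, (9) gives $u(s+\tau)=\Phi_\tau(u(s))$. Thus $u$ is eventually strong, and $|u(t)-u_\infty|_1=O(e^{-c\kappa t})$. ∎

*Remark.* If $\partial\Omega$ is $C^2$, then $\mathcal H_s\subset H^s\times\mathbb R^3$ for $0\le s\le2$, and $\mathcal N$ maps $\mathcal H_{5/4}$ to $\mathcal H_0$. Two applications of Duhamel's formula on unit intervals transfer any exponential rate from $\mathcal H_1$ to $\mathcal H_{5/4}$, and then to every $\mathcal H_s$ with $s<2$. So our rates also hold in the norms of [1, Theorem 4.1].

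**Linearization.** Let $u_*=(0,M_*)$ with $JM_*=jM_*$, and let $L=-\nu S+2B(u_*,\cdot)$. For $a=(v,\mu)$ put $b=J\ell(v)$ and $y=(J-j)\mu$. The equation $\dot a=La$ means
$$
\dot\mu=M_*\times(y-b),\qquad\frac d{dt}\langle v,\phi\rangle+\nu(\nabla v,\nabla\phi)+2j(M_*\times v,\phi)=-J\dot\mu\cdot\ell(\phi).\tag{10}
$$
As in [1, 3], consider $Q(a)=\langle v,v\rangle+\mu\cdot(J-j)\mu$. Taking $\phi=v$ gives
$$\tfrac12\dot Q+\nu\|\nabla v\|^2=\dot\mu\cdot(y-b)=0.\tag{11}$$

The operator $-L$ is sectorial on $X$ and has compact resolvent. Let $\Pi$ be the finite-rank spectral projection for the eigenvalues of $L$ with $\operatorname{Re}z\ge0$, and put
$$\gamma(u_*)=\min\{-\operatorname{Re}z:\ z\in\operatorname{spec}L,\ \operatorname{Re}z<0\}>0 .$$
Let $C_\beta$ denote the continuous functions on $[0,\infty)$ with finite norm $\sup_t e^{\beta t}|w(t)|$. Define
$$\mathcal TR(t)=\int_0^te^{(t-s)L}(1-\Pi)R(s)\,ds-\int_t^\infty e^{(t-s)L}\Pi R(s)\,ds .$$
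For every $\beta'<\gamma(u_*)$, the operator $e^{tL}(1-\Pi)$ is $O(e^{-\beta't})$ on $\mathcal V$ and $O(t^{-3/4}e^{-\beta't})$ from $X$ to $\mathcal V$ [9, §§1.4–1.5]. The operator $e^{-tL}\Pi$ grows at most polynomially. Hence $\mathcal T:C_\beta(X)\to C_\beta(\mathcal V)$ is bounded for $0<\beta<\gamma(u_*)$. Moreover, if $\dot w=Lw+R$ and both $w$ and $R$ decay exponentially, then
$$w=e^{tL}(1-\Pi)w(0)+\mathcal TR.\tag{12}$$

Suppose a weak solution tends to $u_*$. After a time shift, apply (12) to $w=u-u_*$ and $R=\mathcal N(w)$. If $w\in C_\beta(\mathcal V)$, then $R\in C_{2\beta}(X)$. So $w\in C_{\beta'}(\mathcal V)$ for all $\beta'<\min(2\beta,\gamma(u_*))$. Starting from Theorem 1(a) and iterating, we obtain
$$\Gamma(\nu,m)\ge\inf_{|M_*|=m}\gamma(u_*).\tag{13}$$

## 4. Proof of Theorem 2

Take $m=1$ and write $e=M_*$. By Theorem 1(a) we may assume that $\nu$ is small. By (13) it suffices to bound $\gamma$ from below for each eigenvalue $z=-\gamma+i\sigma$ of $L$ with $0<\gamma\le1$. Let $(v,\mu)$ be an eigenvector. We extend the inner products and $Q$ to Hermitian forms, and keep the dot product bilinear.

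### Bounds valid in any cavity

Testing (10) with $\phi_\xi$ gives $|z||\mu|\le C(1+|z|)\|v\|$. Thus $v\ne0$. Normalize $\|v\|=1$ and put $k=\|\nabla v\|$, so that $k\ge c$.

We claim that $|y|\le C$. For $|z|\ge1$ this follows from $|\mu|\le C$. For $|z|\le1$, we use $e\cdot y=0$ and (10) to get $|y|=|e\times y|\le|z\mu|+|b|\le C$.

Since $J-j$ is invertible on its range, $|\bar\mu\cdot(J-j)\mu|\le C|y|^2$. Hence $|Q|\le C$, and (11) gives
$$\nu k^2=\gamma Q\le C\gamma.\tag{14}$$

By (10), $|z\mu|\le C$. Taking $\phi=v$ in (10) and then imaginary parts gives $|\sigma|\le C$. The vector $f=z(J\mu-b)$ is therefore bounded, and
$$z(v,\phi)+f\cdot\ell(\bar\phi)+\nu(\nabla v,\nabla\phi)+2j(e\times v,\phi)=0\qquad(\phi\in V).\tag{15}$$
Testing with curls shows that $\zeta=\operatorname{curl}v$ satisfies
$$z\zeta+2f-2j\,\partial_ev=\nu\Delta\zeta\quad\text{in }\Omega.\tag{16}$$
In particular, $\zeta\in H^2_{\rm loc}(\Omega)$ and $\|\nu\Delta\zeta\|\le Ck$.

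### Part (a)

We use a compactness argument of the kind familiar from [10]. Suppose that $\nu\to0$ along a sequence while $\gamma/\nu$ stays bounded. By (14), $k$ stays bounded. Along a subsequence, $e,j,\sigma,f$ converge, and $v$ converges weakly in $V$ and strongly in $H$. The limit satisfies $\|v\|=1$ and
$$i\sigma\operatorname{curl}v+2f=2j\,\partial_ev\quad\text{in }\Omega .$$
Integrating over $\Omega$ gives $f=0$. The equation then holds on $\mathbb R^3$ for the zero extension of $v$, which lies in $H^1(\mathbb R^3)$.

Taking Fourier transforms and using $\xi\cdot\hat v=0$, we find that $\hat v$ vanishes outside the null set $\{|\sigma||\xi|=2j|e\cdot\xi|\}$. So $v=0$, a contradiction. ∎

### Part (b)

We use a weighted helicity identity. It is motivated by the observation that inertial waves of opposite helicity travel in opposite directions along the rotation axis; see [11].

Choose coordinates with $e=e_3$. Put $\delta=\sqrt\nu$ and $\Omega_\delta=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<\delta\}$. Since $\Omega$ is Lipschitz, $|\Omega_\delta|\le C\delta$ and Hardy's inequality holds. Hence
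$$\|v\|_{L^2(\Omega_\delta)}\le C\delta k,\qquad\|v\|_{L^1(\Omega_\delta)}\le C\delta^{3/2}k,\qquad\|\nabla v\|_{L^1(\Omega_\delta)}\le C\delta^{1/2}k.\tag{17}$$
Choose $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$, $\chi=1$ on $\Omega\setminus\Omega_\delta$, and $|\nabla^n\chi|\le C\delta^{-n}$ for $n=1,2$. In this subsection, implied constants depend only on $\Omega$ and $\mathbb I$.

**Step 1: two consequences of (16).** Integrate (16) against $\chi$. Since $\int\nabla v=0$, (17) gives $|\int\chi\nabla v|\le C\delta^{1/2}k$. It also gives $\nu|\int\zeta\Delta\chi|\le C\delta^{1/2}k$. As $\int\chi\ge c$,
$$|f|\le C\delta^{1/2}k.\tag{18}$$
Next, integration by parts gives
$$\nu\|\chi\nabla\zeta\|^2\le2\|\nu\Delta\zeta\|\|\zeta\|+4\nu\|\nabla\chi\|_\infty^2\|\zeta\|^2\le Ck^2.\tag{19}$$

**Step 2: distance from circular polarization.** Put $s=2\operatorname{Im}\int v_1\bar v_2$. Conjugating the eigenpair if necessary, assume $0\le s\le1$. Let $v_\pm=v_1\pm iv_2$ and $\partial_\pm=\partial_1\pm i\partial_2$, and define $N\ge0$ by
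$$N^2=\|v_-\|^2+\|v_3\|^2=1-s .$$
For $g\in H^1_{\rm loc}(\mathbb R^3)$, incompressibility gives
$$0=\int v\cdot\nabla g=\int\Big(\tfrac12v_+\partial_-g+\tfrac12v_-\partial_+g+v_3\partial_3g\Big).$$
Hence $|\int v_+\partial_-g|\le CN\|\nabla g\|_{L^2(\Omega)}$. We make two choices of $g$.

First, take a quadratic polynomial with $\partial_-g=x_n$. Together with $\|v_-\|,\|v_3\|\le N$, this gives
$$\Big|\int x_nv\Big|\le CN\quad(n=1,2,3),\qquad\text{and hence}\qquad|\ell(v)|\le CN.\tag{20}$$

Second, let $g$ be the convolution in $(x_1,x_2)$ of the zero extension of $\overline{v_+}$ with $1/(2\pi(x_1-ix_2))$. Then $\partial_-g=\overline{v_+}$. The kernel is locally integrable and convolution commutes with derivatives, so $\|\nabla g\|_{L^2(\Omega)}\le Ck$. Thus $\|v_+\|^2\le CNk$. Since $1\le\frac12\|v_+\|^2+N^2$ and $N\le1\le Ck$,
$$1\le CNk.\tag{21}$$

**Step 3: the helicity identity.** Let $\psi=x_3\chi^2$, so that $|\nabla\psi-e_3|\le C\delta^{-1}\mathbf 1_{\Omega_\delta}$ in $\Omega$. Multiply (16) by $\psi\bar v$, integrate, and take real parts. We use
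$$\operatorname{div}(v\times\bar v)=2i\operatorname{Im}(\zeta\cdot\bar v),\qquad\int(v\times\bar v)_3=is .$$
By (17)–(20), the four terms are
$$
\begin{aligned}
\operatorname{Re}\Big(z\int\psi\,\zeta\cdot\bar v\Big)&=\tfrac12\sigma s+O(\gamma k+\delta k^2),\\
2\operatorname{Re}\Big(f\cdot\int\psi\bar v\Big)&=O(\delta^{1/2}kN+\delta^2k^2),\\
-2j\operatorname{Re}\int\psi\,\partial_3v\cdot\bar v&=j\int\partial_3\psi\,|v|^2=j+O(\delta k^2),\\
\Big|\nu\int\nabla\zeta:\nabla(\psi\bar v)\Big|&\le C\nu\|\chi\nabla\zeta\|\,k\le C\delta k^2 .
\end{aligned}
$$
The last line uses $|\nabla(\psi\bar v)|\le C\chi\,(|v|+|\nabla v|+\delta^{-1}\mathbf 1_{\Omega_\delta}|v|)$.

Since $(e\times v,v)=is$, the imaginary part of (15) with $\phi=v$, together with (18) and (20), gives
$$\sigma=-2js+O(\delta^{1/2}kN).\tag{22}$$
Combining these relations,
$$jN^2\le j(1-s^2)\le C(\gamma k+\delta k^2+\delta^{1/2}kN).$$
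By Young's inequality, (14) and $\gamma\le1$,
$$N^2\le C(\gamma k+\delta k^2)\le C\gamma\nu^{-1/2}.\tag{23}$$

Finally, (21), (23) and (14) give
$$1\le CN^2k^2\le C\gamma^2\nu^{-3/2}.$$
Thus $\gamma\ge c\nu^{3/4}$. Undoing the scaling proves (b). ∎

*Remark.* Estimates (14), (22) and (23) also give $\gamma\ge c\sqrt\nu\,\big||\sigma|-2j\big|$ for these eigenvalues. So modes whose frequency stays away from $\pm2|\omega_\infty|$ decay at least at the boundary-layer rate.

## 5. Proof of Theorem 3

We may assume $r\ge2$. The data with $M=0$ lie in a hyperplane, which we include in $\Sigma$. We follow the classical strategy of pulling back local stable manifolds (compare [9, §6.1]), with time analyticity in place of backward uniqueness.

### Local stable manifolds

Let $u_*=(0,M_*)$ with $0\ne M_*\in P_i$ and $i\ge2$. Take $L,\Pi,Q$ as in Section 3, and put $P=\{0\}\times P_i$. By (10), $P\subset\ker L$. Fix $0<\beta<\gamma(u_*)$ smaller than the rate in Theorem 1(a) for all $m$ near $|M_*|$.

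For small $(p,a)\in P\times(1-\Pi)\mathcal V$, the analytic implicit function theorem gives a unique small solution $w=w_{p,a}\in C_\beta(\mathcal V)$ of
$$w=e^{tL}a+\mathcal T\big(2B(p,w)+\mathcal N(w)\big).\tag{24}$$
The map $(p,a)\mapsto u_*+p+w_{p,a}(0)$ is analytic. Its derivative at the origin is the inclusion of
$$T=P\oplus(1-\Pi)\mathcal V,$$
a closed subspace of finite codimension. The image of a small neighbourhood of the origin is therefore an analytic submanifold $W$, tangent to $T$ at $u_*$.

We have $e^{tL}(p+a)\to p$ and $Q(p)=0$. By (11), $Q\ge0$ on $T$. On the other hand, $Q(0,\xi)<0$ for $0\ne\xi\in P_1$, so $T\ne\mathcal V$. After shrinking, $W=\Psi^{-1}(0)$ for an analytic submersion $\Psi$ from a neighbourhood of $u_*$ to $\mathbb R^l$, with $l\ge1$. For any prescribed $\varepsilon_1>0$, shrinking further gives
$$Q(a)\ge-\varepsilon_1|a|_1^2\quad\text{for every tangent vector $a$ of }W.\tag{25}$$

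Suppose a global strong solution tends to $u_*+p$, with $p\in P$ small. By Theorem 1(a), $w_n=u(n+\cdot)-u_*-p$ tends to $0$ in $C_\beta(\mathcal V)$. By (12), it solves (24) with $a=(1-\Pi)w_n(0)$. Hence $u(n)\in W$ for all large $n$.

Countably many such neighbourhoods cover the permanent rotations outside $P_1$. We obtain countably many manifolds $W$ with the following property: *every global strong solution with $M_\infty\notin P_1$ lies on one of them at some integer time $n\ge1$.*

### Part (a)

Fix $W$ and $n$. Let $g$ be a component of $\Psi$, so that $Dg$ never vanishes. We claim that the analytic function $g\circ\Phi_n$ does not vanish identically on any nonempty open subset $U$ of its domain.

Suppose it does. Take $u_0\in U$, put $u(t)=\Phi_t(u_0)$, and choose $\tau>0$ with $u(\tau)\in U$. Let $t_1=n+\tau$. For fixed $a\in\mathcal V$, the function
$$\varphi(t)=Dg(u(t_1))\,D\Phi_{t_1-t}(u(t))\,a$$
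is analytic on $(0,t_1)$. For $t<\tau$, the map $\Phi_{\tau-t}$ sends a neighbourhood of $u(t)$ into $U$. So $g\circ\Phi_{t_1-t}$ vanishes near $u(t)$, and $\varphi(t)=0$. By analyticity, $\varphi\equiv0$.

As $t\to t_1$, Duhamel's formula for the linearized equation gives $D\Phi_{t_1-t}(u(t))a\to a$ in $\mathcal V$. Thus $Dg(u(t_1))a=0$ for all $a$, a contradiction. This proves the claim.

Fix an orthonormal basis of $\mathcal V$. By the claim, at each zero of $g\circ\Phi_n$ some iterated partial derivative along basis vectors is nonzero. Choose one of least order. The point is then a regular zero of a partial derivative of order one less. There are only countably many such derivatives, manifolds $W$ and times $n$. Let $\Sigma$ be the union of the resulting hypersurfaces. ∎

### Part (b)

Scale so that $\nu=1$, and let $|u_0|_1<\epsilon$ with $\epsilon$ small. Near $0$ we have $|\Phi_t(u)|_1\le C|u|_1$ for $t\le2$. The energy equality gives $\int_t^{t+1}|u|_1^2\le2\epsilon^2$, so every unit interval of existence contains a time with $|u|_1\le2\epsilon$. Hence the strong solution is global and $\sup_t|u(t)|_1\le C\epsilon$. By (9), it is the only weak solution.

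We show that varying $M_0$ alone moves the solution off each $W$. For $\mu_0\ne0$ let
$$a(t)=(w(t),\mu(t))=D\Phi_t(u_0)(0,\mu_0),$$
so that $\dot a+Sa=2B(u,a)$. Put
$$\theta=\frac{j_2-j_1}{2j_1},\qquad Z=\theta\,\mu\cdot J\mu-\langle w,w\rangle .$$
Then $|a|_1^2\le C\|\nabla w\|^2+Z/\theta$. Testing the equation with $(-w,\theta\mu)$ and using (8), we get for small $\epsilon$
$$\dot Z\ge2\|\nabla w\|^2-C\epsilon|a|_1^2\ge\|\nabla w\|^2-C_2\epsilon Z.\tag{26}$$

Since $Z(0)>0$, $Z$ stays positive. The linear map $\mu_0\mapsto\mu(n)$ is therefore injective, and hence onto $\mathbb R^3$. Choose $\mu_0$ so that $\mu(n)$ is a unit vector in $P_1$. Then $0<Z(n)\le\theta j_1$. For the form $Q$ belonging to any $P_i$ with $i\ge2$,
$$Q(a(n))\le\theta j_1+j_1-j_2=-\theta j_1 .$$

Integrating (26) shows that $Z\le C$ on $[n-1,n]$ and $\int_{n-1}^n\|\nabla w\|^2\le C$. So $|a(t)|_1\le C$ at some $t\in[n-1,n]$. Duhamel's formula on $[t,n]$ then gives $|a(n)|_1\le C_3$, with $C_3$ independent of $n$ and $u_0$.

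Construct the manifolds $W$ with $\varepsilon_1<\theta j_1/C_3^2$. By (25), $a(n)$ is not tangent to any of them. Consequently, for fixed $v_0$, the map
$$M_0\mapsto\Psi(\Phi_n(v_0,M_0))$$
has nonzero derivative at each of its zeros with $|(v_0,M_0)|_1<\epsilon$. These zeros form a null set in $\mathbb R^3$, and so does their union over $W$ and $n$. Since $M_0=\mathbb I\omega_0+\ell(v_0)$, the exceptional $\omega_0$ form a null set as well. ∎

### Part (c)

The given strong solution satisfies $2\mathcal E(t)<j_2|M|^2$ at some time $t$. By (9), so does every weak solution with sufficiently close data in $\mathcal H$. By (2), the limit of such a solution satisfies $M_\infty\cdot JM_\infty<j_2|M_\infty|^2$. Hence $M_\infty\in P_1$. ∎

## References

1. G. P. Galdi, *Stability of permanent rotations and long-time behavior of inertial motions of a rigid body with an interior liquid-filled cavity*, in Particles in Flows, Birkhäuser, 2017; arXiv:1704.01438.
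2. K. Disser, G. P. Galdi, G. Mazzone, P. Zunino, *Inertial motions of a rigid body with a cavity filled with a viscous liquid*, Arch. Ration. Mech. Anal. 221 (2016).
3. G. Mazzone, J. Prüss, G. Simonett, *A maximal regularity approach to the study of motion of a rigid body with a fluid-filled cavity*, J. Math. Fluid Mech. 21 (2019); arXiv:1804.05403.
4. G. Mazzone, J. Prüss, G. Simonett, *On the motion of a fluid-filled rigid body with Navier boundary conditions*, SIAM J. Math. Anal. 51 (2019); arXiv:1809.03852.
5. F. L. Chernousko, *Motion of a Rigid Body with Cavities Containing a Viscous Fluid*, NASA Technical Translation, 1972.
6. H. P. Greenspan, *The Theory of Rotating Fluids*, Cambridge University Press, 1968.
7. A. Haraux, M. A. Jendoubi, *Convergence of solutions of second-order gradient-like systems with analytic nonlinearities*, J. Differential Equations 144 (1998).
8. S. Monniaux, *Navier–Stokes equations in arbitrary domains: the Fujita–Kato scheme*, Math. Res. Lett. 13 (2006), 455–461.
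9. D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Mathematics 840, Springer, 1981.
10. P. Constantin, A. Kiselev, L. Ryzhik, A. Zlatoš, *Diffusion and mixing in fluid flow*, Ann. of Math. 168 (2008).
11. P. A. Davidson, A. Ranjan, *On the spatial segregation of helicity by inertial waves in dynamo simulations and planetary cores*, J. Fluid Mech. 851 (2018).
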